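\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\Ulim}{\mathcal{U}\lim}
\newcommand{\URN}{\mathcal{U}{\lim}_{RN}}

\title{Abel measures, Mean square convergence and the Poisson boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sayag and Shalom proved that the Furstenberg-Poisson boundary of a countable
group is the Radon-Nikodym factor of an ultralimit of the group acting on
itself, equipped with Abel measures. We give a short proof which uses nothing
about the boundary except the Poisson formula that defines it. The proof yields
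more: under an explicit coupling, the Radon-Nikodym derivatives on the group
converge in mean square to those on the boundary. We then recover the minimal
entropy of amenable groups and of free groups.
\end{abstract}

\section{Introduction}
The main purpose of this paper is to give an elementary proof of the ultralimit
construction of the Furstenberg-Poisson boundary \cite[Theorem E]{SS}. A second
purpose is to give a quick route from it to the entropy formulas of \cite{SS}.

\subsection{The boundary as an ultralimit}
Let \(G\) be a countable discrete group and let \(\mu\) be a \emph{generating}
probability measure, meaning that its support generates \(G\) as a semigroup.
No symmetry, moment or entropy condition is imposed. Write \((B,\nu)\) for the
Furstenberg-Poisson boundary. For \(\frac12<a<1\) and \(g\in G\), put
\[
\mu_a=(1-a)\sum_{n=0}^{\infty}a^n\mu^{*n},\qquad
K^a_g(x)=\frac{\mu_a(g^{-1}x)}{\mu_a(x)},\qquad
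k_g=\frac{dg\nu}{d\nu}.
\]
The following is the theorem of Sayag and Shalom. Its terms are defined in
Section \ref{sec:prelim}.

\begin{thmx}[See Theorem \ref{thm:main}]\label{thm:A}
For every ultrafilter \(\mathcal U\) on \((\frac12,1)\) converging to \(1\), the
space \(\URN(G,\mu_a)\) is a topological model of \((B,\nu)\), namely its
canonical RN model.
\end{thmx}

We deduce it from a statement in which no ultralimit appears.

\begin{thmx}[See Theorem \ref{thm:L2}]\label{thm:B}
For every \(g\in G\),
\[
\lim_{a\to1^-}\ \sum_{x\in G}\mu_a(x)\int_B\big(K^a_g(x)-k_g(b)\big)^2\,d(x\nu)(b)=0 .
\]
\end{thmx}

Theorem \ref{thm:B} is proved by expanding a square twice. The first expansion
shows that the quantity above equals
\(\|K_g^a\|^2_{L^2(\mu_a)}-\|k_g\|^2_{L^2(\nu)}\). For the second, we transfer
the inequality \((K_g^a-t)^2\geq0\) to the boundary by the Poisson formula and
then substitute \(t=k_g\). This shows that the same difference has a
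non-positive limit. Theorem \ref{thm:A} follows because a Radon-Nikodym factor
is determined by the joint law of the derivatives.

The proof in \cite{SS} develops functoriality of ultralimits and uses it to
build a stationary space which extends both the ultralimit and \(B\). It then
applies the maximality theorem, that every stationary extension of \(B\) is
measure preserving (see \cite{FG}), which rests on conditional measures and
disintegration. Sayag \cite{Sa} extends this method to time dependent
matrix-valued walks. The argument closest to ours is Zhou's
\cite[Theorem 3.1]{Zh}, in the non-commutative setting. He maps the harmonic
elements into the ultraproduct, proves that their image is a subalgebra by a
fixed point lemma for completely positive maps, and compares modular operators
by Takesaki's theorem. We need no extension of \(B\), no maximality theorem and
no embedding of \(L^\infty(B)\) into the ultralimit.

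Several of our ingredients are known. The coupling in Theorem \ref{thm:B} is the
product space \((G\times B,\mu_a\times\nu)\) of \cite{SS} in the coordinates
\((x,xb)\). The positive map of Lemma \ref{lem:hat} is a standard use of the
Poisson formula, and its analogue underlies the conditional expectation in
\cite{Zh}. Inequality \eqref{eq:square} is the commutative case of Kadison's
Schwarz inequality \cite{Kad}. Finally, Theorem \ref{thm:B} is an Abel
counterpart of the convergence of ratios of convolution powers along sample
paths, familiar from the entropy theory of Kaimanovich and Vershik \cite{KV}.
That result depends on identifying the tail and invariant \(\sigma\)-algebras,
and we do not use it.

\subsection{Minimal entropy}
Let \(\lambda\) be a finitely supported probability measure on \(G\), and let
\(f\) be convex on \((0,\infty)\) with \(f(1)=0\). Following \cite{SS}, define
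\[
h_{\lambda,f}(X,m)=\sum_g\lambda(g)\int_X f\Big(\frac{dgm}{dm}\Big)\,dm,\qquad
I_{\lambda,f}(G)=\inf_\eta h_{\lambda,f}(G,\eta).
\]
Here \(m\) is a quasi-invariant probability measure on a \(G\)-space \(X\), and
\(\eta\) ranges over the fully supported probability measures on \(G\). The next
statement is also due to Sayag and Shalom \cite[Theorems A, C]{SS}.

\begin{thmx}[See Corollary \ref{cor:amenable} and Theorem \ref{thm:free}]\label{thm:C}
If \(G\) is amenable then \(I_{\lambda,f}(G)=0\). If \(\lambda\) is a symmetric
measure on the free group \(F_d\), \(d\ge2\), whose support consists of the free
generators and their inverses, and \(f(t)=t\ln t\), then
\(I_{\lambda,f}(F_d)\) is the \((\lambda,f)\)-entropy of the boundary of an
explicit symmetric measure \(\mu\) with the same support.
\end{thmx}

The proof of Theorem \ref{thm:A} is contained in Sections \ref{sec:prelim} and
\ref{sec:main}. The later sections are applications and remarks.

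\section{Preliminaries}\label{sec:prelim}
We write \(m(\phi)=\int\phi\,dm\). The group acts on measures by push-forward
and on functions by \((s\cdot\phi)(x)=\phi(s^{-1}x)\). Throughout,
\(\mathcal U\) is an ultrafilter on \((\frac12,1)\) containing every interval
\((1-\epsilon,1)\), \(0<\epsilon<\frac12\).

\subsection{The Poisson formula and Abel measures}
A bounded function \(h\) on \(G\) is \emph{harmonic} if
\(h(x)=\sum_s\mu(s)h(xs)\) for all \(x\). We use only the defining property of
the boundary \cite{Fu,KV}:

\begin{quote}
\emph{\((B,\nu)\) is a probability \(G\)-space with \(\mu*\nu=\nu\), and the map
sending \(\phi\) to the function \(x\mapsto x\nu(\phi)\) is an isometry of
\(L^\infty(B,\nu)\) onto the space of bounded harmonic functions.}
\end{quote}
This isometry sends \(1\) to \(1\). Hence it and its inverse preserve
positivity, since a real \(\phi\) is non-negative exactly when
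\(\|c-\phi\|_\infty\le c\) for some \(c\geq0\).

\begin{lemma}\label{lem:abel}
We have \(\mu_a*\nu=\nu\) and \(\|\mu*\mu_a-\mu_a\|_1\le2(1-a)\). Moreover, there
are constants \(C_g\), independent of \(a\), such that \(K^a_g\) and (almost
everywhere) \(k_g\) take values in \([1/C_{g^{-1}},C_g]\).
\end{lemma}
\begin{proof}
The first claim follows from \(\mu*\nu=\nu\), and the second from
\(\mu_a=(1-a)\delta_e+a\,\mu*\mu_a\). Choose \(n\) with \(\mu^{*n}(g)>0\) and put
\(C_g=2^n/\mu^{*n}(g)\). For both \(m=\mu_a\) and \(m=\nu\) we have
\(m\ge 2^{-n}\mu^{*n}*m\ge C_g^{-1}\,gm\). This is the upper bound. Translating
\(g^{-1}m\le C_{g^{-1}}m\) by \(g\) gives the lower bound.
\end{proof}

Thus \(K^a=(K_g^a)_{g\in G}\) and \(k=(k_g)_{g\in G}\) map \(G\) and \(B\),
respectively, into the compact metrizable space
\(Q=\prod_{g}[1/C_{g^{-1}},C_g]\). The chain rule gives
\begin{equation}\label{eq:cocycle}
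s\cdot K^a_g=K^a_{sg}/K^a_s,\qquad s\cdot k_g=k_{sg}/k_s .
\end{equation}

\subsection{The ultralimit and the RN model}
Let \(\mathcal E\) be the \(C^*\)-algebra of uniformly bounded families
\(u=(u_a)_{\frac12<a<1}\) of functions on \(G\). It carries the translation
action and the state \(\omega(u)=\Ulim\mu_a(u_a)\). The family
\(K_g=(K_g^a)_a\) lies in \(\mathcal E\) and satisfies
\(\omega(g^{-1}\cdot u)=\omega(K_gu)\). So the closed ideal
\(\mathcal N=\{u:\omega(|u|^2)=0\}\) is \(G\)-invariant. On
\(A=\mathcal E/\mathcal N\) the state \(\omega\) is faithful, and the class
\(R_g\) of \(K_g\) is the derivative \(dg\omega/d\omega\).

\begin{definition}[\cite{SS}]
Let \(A_{RN}\subset A\) be the unital \(C^*\)-algebra generated by the \(R_g\).
It is \(G\)-invariant by \eqref{eq:cocycle}. The space \(\URN(G,\mu_a)\) is its
Gelfand spectrum, with the induced action and the measure given by \(\omega\).
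\end{definition}
In \cite{SS} one first divides by the families with
\(\Ulim\|u_a\|_\infty=0\). These lie in \(\mathcal N\), so the resulting algebra
\(A\) is the same.

\begin{definition}[\cite{SS}]
A \emph{topological model} of \((B,\nu)\) is a compact metrizable \(G\)-space
\(Y\) with a Borel probability measure \(m\), together with an equivariant map
\(B\to Y\) which sends \(\nu\) to \(m\) and induces an isomorphism
\(L^\infty(Y,m)\cong L^\infty(B,\nu)\). It is an \emph{RN model} if all the
derivatives \(dgm/dm\) are continuous. The \emph{canonical RN model} is the
spectrum of the unital \(C^*\)-algebra \(D\subset L^\infty(B,\nu)\) generated by
the \(k_g\).
\end{definition}
We will verify along the way that the spectrum of \(D\) is indeed an RN model.

\section{The boundary as an ultralimit of Abel measures}\label{sec:main}

\subsection{Mean square convergence}
\begin{lemma}\label{lem:hat}
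For every \(u\in\mathcal E\) there is a unique \(\widehat u\in L^\infty(B,\nu)\)
with
\[
x\nu(\widehat u)=\Ulim\ x\mu_a(u_a)\qquad\text{for all }x\in G.
\]
The map \(u\mapsto\widehat u\) is linear and positive, and it sends \(1\) to \(1\).
\end{lemma}
\begin{proof}
The functions \(h_a(x)=x\mu_a(u_a)\) are bounded by \(\|u\|\), and
\[
\Big|\sum_s\mu(s)h_a(xs)-h_a(x)\Big|
=\big|x(\mu*\mu_a-\mu_a)(u_a)\big|\le2(1-a)\|u\|.
\]
The series converges uniformly in \(a\), so \(\Ulim h_a\) is a bounded harmonic
function. It depends linearly and positively on \(u\), and it equals \(1\) when
\(u=1\). Now apply the Poisson formula.
\end{proof}

Consider the probability measure
\(\pi_a=\sum_x\mu_a(x)\,\delta_x\times x\nu\) on \(G\times B\). Its marginals are
\(\mu_a\) and \(\mu_a*\nu=\nu\).

\begin{theorem}\label{thm:L2}
For every \(g\in G\) we have
\(\int\big(K_g^a(x)-k_g(b)\big)^2d\pi_a(x,b)\to0\) as \(a\to1^-\).
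\end{theorem}
\begin{proof}
Denote the integral by \(E_a\). Since \(K_g^a\,\mu_a=g\mu_a\), the mixed term is
\[
\int K_g^a(x)k_g(b)\,d\pi_a=\sum_x (g\mu_a)(x)\,x\nu(k_g)
=(g\mu_a*\nu)(k_g)=g\nu(k_g)=\nu(k_g^2).
\]
Therefore \(E_a=\mu_a\big((K_g^a)^2\big)-\nu(k_g^2)\).

Put \(L=\Ulim\mu_a\big((K_g^a)^2\big)\), \(\phi=\widehat{K_g}\) and
\(\psi=\widehat{K_g^2}\). Lemma \ref{lem:hat}, at \(x=e\) and at \(x=g\), gives
\[
\nu(\psi)=L,\qquad \nu(k_g\phi)=g\nu(\phi)=\Ulim\ g\mu_a(K_g^a)=L .
\]
Applying the same lemma to \((K_g-t)^2\ge0\), we find that almost everywhere on
\(B\)
\begin{equation}\label{eq:square}
\psi-2t\phi+t^2\ge0
\end{equation}
for all rational \(t\) simultaneously, and hence for all real \(t\). At the point
\(b\) take \(t=k_g(b)\), and integrate against \(\nu\):
\[
0\le L-2L+\nu(k_g^2)=-\,\Ulim E_a .
\]
As \(E_a\ge0\), we get \(\Ulim E_a=0\). This holds for every ultrafilter
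converging to \(1\), so \(E_a\to0\).
\end{proof}

\begin{corollary}\label{cor:law}
For every \(\Theta\in C(Q)\) we have
\(\lim_{a\to1^-}\mu_a(\Theta\circ K^a)=\nu(\Theta\circ k)\).
\end{corollary}
\begin{proof}
The difference of the two integrals is
\(\int\big(\Theta(K^a(x))-\Theta(k(b))\big)\,d\pi_a\). A polynomial in the
coordinates is a Lipschitz function of finitely many of them, so for
polynomials this tends to \(0\) by Theorem \ref{thm:L2}. Polynomials are dense in
\(C(Q)\) by the Stone-Weierstrass theorem.
\end{proof}

\subsection{Identification of the Radon-Nikodym factor}
Let \(m=k_*\nu\), and let \(Y\subset Q\) be the support of \(m\). We write \(y_g\)
for the coordinate functions.

\begin{theorem}\label{thm:main}
The space \(\URN(G,\mu_a)\) and the spectrum of \(D\) are both isomorphic to
\((Y,m)\), as compact \(G\)-spaces with a measure. The map \(k\) makes \((Y,m)\)
an RN model of \((B,\nu)\).
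\end{theorem}
\begin{proof}
Consider the \(*\)-homomorphisms
\[
\alpha:C(Q)\to A,\quad \Theta\mapsto(\Theta\circ K^a)_a+\mathcal N,\qquad\qquad
\beta:C(Q)\to L^\infty(B,\nu),\quad\Theta\mapsto\Theta\circ k .
\]
They send \(y_g\) to \(R_g\) and to \(k_g\), so their images are \(A_{RN}\) and
\(D\). By Corollary \ref{cor:law}, \(\omega\circ\alpha=m=\nu\circ\beta\). Since
\(\omega\) and \(\nu\) are faithful, both kernels equal
\(\{\Theta:m(|\Theta|^2)=0\}=\{\Theta:\Theta|_Y=0\}\). We obtain state preserving
isomorphisms
\[
A_{RN}\cong C(Y)\cong D,\qquad R_g\leftrightarrow y_g\leftrightarrow k_g .
\]
By \eqref{eq:cocycle}, the actions on \(A_{RN}\) and on \(D\) induce the same
action \(s\cdot y_g=y_{sg}/y_s\) on \(C(Y)\), and hence the same continuous
action on \(Y\). This proves the first assertion.

Again by \eqref{eq:cocycle}, \(k:B\to Y\) is equivariant almost everywhere. Hence
\(gm(\Theta)=\nu\big(k_g\,(\Theta\circ k)\big)=m(y_g\Theta)\), so that
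\(dgm/dm=y_g\) is continuous. It remains to see that every
\(\phi\in L^\infty(B,\nu)\) is a function of \(k\). Let \(\phi'\) be its
conditional expectation given \(k\). Then
\(g\nu(\phi-\phi')=\nu\big(k_g(\phi-\phi')\big)=0\) for all \(g\), and the Poisson
formula gives \(\phi=\phi'\). (This last observation is essentially
\cite[Lemma 2.2]{Bj}.)
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Application to amenable groups}
Taking \(\Theta(y)=\sum_g\lambda(g)f(y_g)\) in Corollary \ref{cor:law}, we get for
every generating \(\mu\)
\begin{equation}\label{eq:upper}
I_{\lambda,f}(G)\le\lim_{a\to1^-}h_{\lambda,f}(G,\mu_a)=h_{\lambda,f}(B,\nu).
\end{equation}

\begin{corollary}\label{cor:amenable}
If \(G\) is amenable then \(I_{\lambda,f}(G)=0\).
\end{corollary}
\begin{proof}
A countable amenable group carries a generating measure whose boundary is a
point \cite{KV,Ro}. For this measure the right side of \eqref{eq:upper} is
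\(f(1)=0\). On the other hand, \(h_{\lambda,f}\ge0\) by Jensen's inequality.
\end{proof}

\section{Free groups and minimal entropy}
Let \(d\ge2\) and \(S=\{a_1^{\pm1},\dots,a_d^{\pm1}\}\subset F_d\). Let \(\lambda\)
be a symmetric probability measure with support \(S\), and let \(f\) be smooth
and strictly convex with \(f(1)=0\). Put
\[
\tilde f(t)=f(t)+tf(1/t),\qquad \varphi(t)=\tilde f(t)-(1+t)\tilde f'(t).
\]
The function \(\tilde f\) is strictly convex, with \(\tilde f(1)=\tilde f'(1)=0\).
Since \(\varphi'=-(1+t)\tilde f''\), the function \(\varphi\) is strictly
decreasing, and it is positive on \((0,1)\).

We recall one classical fact \cite{DM,Ka}. For a probability measure \(\mu\) with
support \(S\), the space \(\partial F_d\) of infinite reduced words carries a
unique \(\mu\)-stationary probability measure \(\nu_\mu\), and
\((\partial F_d,\nu_\mu)\) is the Furstenberg-Poisson boundary.

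\begin{theorem}\label{thm:free}
Suppose that the numbers \(q_s=q_{s^{-1}}\in(0,1)\), \(s\in S\), satisfy
\begin{equation}\label{eq:q}
\sum_{s\in S}\frac{q_s}{1+q_s}=1,\qquad
\lambda(s)\varphi(q_s)=c\ \text{ for some \(c\) independent of }s.
\end{equation}
Let \(\mu\) be the probability measure on \(S\) proportional to \(q_s/(1-q_s^2)\).
Then
\[
I_{\lambda,f}(F_d)=h_{\lambda,f}(\partial F_d,\nu_\mu)
=\sum_{s\in S}\lambda(s)\frac{\tilde f(q_s)}{1+q_s}.
\]
Such numbers exist if \(\lambda\) is uniform. They exist for every \(\lambda\) if
\(\varphi(0^+)=\infty\), which is the case for \(f(t)=t\ln t\).
\end{theorem}
Condition \eqref{eq:q} is the relation \(\lambda=T(\mu)\) of \cite[\S7.2]{SS}. The
lower bound below uses the tangent line idea of \cite[\S3.2]{SS}, applied
directly on the Cayley tree.

\begin{proof}
Write \(H\) for the last sum in the statement, and put \(v_s=q_s/(1+q_s)\).

\emph{Upper bound.} Give the cylinder of a reduced word \(s_1\cdots s_n\) the mass
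\(q_{s_1}\cdots q_{s_n}/(1+q_{s_n})\). Since
\(\sum_{t\ne s^{-1}}v_t=1/(1+q_s)\), this defines a probability measure \(\nu\) on
\(\partial F_d\). Comparing cylinders shows that \(ds\nu/d\nu\) equals \(1/q_s\) on
the words beginning with \(s\), and \(q_s\) elsewhere. So on the words beginning
with \(t\),
\[
\frac{d(\mu*\nu)}{d\nu}=\sum_s\mu(s)q_s+\mu(t)\,\frac{1-q_t^2}{q_t}.
\]
This does not depend on \(t\), so it equals \(1\), and \(\nu=\nu_\mu\). Its entropy
is \(\sum_s\lambda(s)\big[v_sf(1/q_s)+(1-v_s)f(q_s)\big]=H\). By
\eqref{eq:upper}, \(I_{\lambda,f}(F_d)\le H\).

\emph{Lower bound.} Adding a multiple of \(t-1\) to \(f\) changes neither the
entropy nor \(\tilde f\), so we may assume \(f\geq0\). Let \(\eta\) be a fully
supported probability measure on \(F_d\), and let \(p_s\) be the mass of the words
beginning with \(s\). Using the symmetry of \(\lambda\) and grouping the two
orientations of each edge \(\{x,sx\}\), we get
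\[
h_{\lambda,f}(F_d,\eta)=\sum_s\lambda(s)\sum_{x:\,|sx|>|x|}\eta(x)\,
\tilde f\Big(\frac{\eta(sx)}{\eta(x)}\Big).
\]
Let \(r\mapsto\sigma_s+\tau_sr\) be the tangent line to \(\tilde f\) at \(q_s\), so
that \(\sigma_s-\tau_s=\varphi(q_s)\). Bounding \(\tilde f\) below by this line
gives
\[
h_{\lambda,f}(F_d,\eta)\ge\sum_s\lambda(s)\big[\sigma_s(1-p_{s^{-1}})+\tau_sp_s\big]
=\sum_s\lambda(s)\sigma_s-c\sum_sp_s .
\]
The equality here is an identity in the variables \(p_s\). At \(p=v\) its left
side is \(H\). Since \(c>0\) and \(\sum_s p_s\le1=\sum_s v_s\), it follows that
\(h_{\lambda,f}(F_d,\eta)\ge H\).

\emph{Existence.} For uniform \(\lambda\) take \(q_s=1/(2d-1)\). If
\(\varphi(0^+)=\infty\), put \(q_s=\varphi^{-1}(c/\lambda(s))\). As \(c\) runs from
\(0\) to \(\infty\), the sum \(\sum_sv_s\) decreases continuously from \(d\) to
\(0\), so it takes the value \(1\). For \(f(t)=t\ln t\) we have
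\(\varphi(t)=t^{-1}-t-2\ln t\), which tends to \(\infty\) at \(0\).
\end{proof}

For uniform \(\lambda\) the theorem gives
\[
I_{\lambda,f}(F_d)=\frac{2d-1}{2d}f\Big(\frac1{2d-1}\Big)+\frac1{2d}f(2d-1),
\]
which is \(\frac{d-1}{d}\ln(2d-1)\) when \(f(t)=t\ln t\). These are
\cite[Theorems D, B]{SS}. Moreover, for \(f(t)=t\ln t\) and \(q_s=e^{-\theta_s}\),
the ratio \(\mu(s)/\lambda(s)\) is proportional to \(1+\theta_s/\sinh\theta_s\),
a strictly decreasing function of \(\theta_s\). Hence \(\mu=\lambda\) exactly when
\(\lambda\) is uniform.

\section{Final remarks}

\subsection{Other averages}
Section \ref{sec:main} uses three properties of the measures \(\mu_a\): they fix
\(\nu\), they satisfy \(\|\mu*\mu_a-\mu_a\|_1\to0\), and their Radon-Nikodym
derivatives are uniformly bounded. Theorems \ref{thm:A} and \ref{thm:B} therefore
hold for any family of probability measures with these properties. An example is
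\(\mu_{3/4}*\frac1n\sum_{j<n}\mu^{*j}\) as \(n\to\infty\).

\subsection{Solvability of the equations for free groups}
For general \(f\), the solvability of \eqref{eq:q} does require a hypothesis. Take
\(d=3\) and \(f(t)=(t-1)^2/(t+1)\), so that \(\varphi(t)=8(1-t)/(1+t)\). If
\(\lambda(a_1)=\lambda(a_2)\), then \eqref{eq:q} forces
\(q_{a_1}=q_{a_2}<\frac13\). Hence \(\varphi(q_{a_1})>4\), while
\(\varphi(q_{a_3})<8\), and so \(\lambda(a_1)<2\lambda(a_3)\). Thus the map \(T\) of
\cite[\S7.2]{SS} is not onto for this \(f\). This affects neither the
Kullback-Leibler case, nor the uniform case, nor Theorem \ref{thm:A}.

\end{document}
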